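# Mixed Nash Equilibria on Trees: One More Action Makes Games Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

We study mixed Nash equilibria of games whose dependency graph is a tree. Computing them exactly was known to be PPAD-hard with twenty actions per player on trees, and with four hundred on paths. We show that, even for polymatrix games, three actions suffice on trees and four on paths. For graphical games, computing an equilibrium to exponential accuracy is PPAD-complete on bounded-degree trees where a *single* player has three actions and all others have two. The same holds for two-action games on a tree with a *single* additional edge. The proofs treat the equilibrium conditions as a constraint network over continuous domains.

## 1. Introduction and Overview of Results

In a graphical game, each player's payoff depends only on her own action and on those of her neighbors. Gottlob, Greco, and Scarcello (2005) attach to each player a *Nash constraint*, stating that she responds optimally. These constraints form a network with the same structure as the game. If the structure is acyclic, pure equilibria can be found in polynomial time, because each subtree is summarized by the relation it induces on its boundary.

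For mixed equilibria the domains are continuous. Kearns, Littman, and Singh (2001) discretized them and obtained a fully polynomial approximation scheme for two-action games on bounded-degree trees (see also Ortiz & Irfan, 2017). An exact polynomial algorithm was proposed by Littman, Kearns, and Singh (2001) and refuted by Elkind, Goldberg, and Goldberg (2006). The latter authors solved two-action games on paths and cycles, and proved PPAD-hardness for graphs of constant pathwidth. Hardness for acyclic graphs was first shown by Deligkas, Fearnley, and Savani (2020), building on Mehta (2018). They need twenty actions on trees and four hundred on paths, and they ask how few actions suffice.

We consider the following classes.

**Polymatrix Games:** Each payoff is a sum of terms, each involving at most one neighbor.

**Almost Binary Games:** One player has three actions and every other player has two.

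**Unicyclic Games:** The dependency graph is a tree plus one edge.

**Main results.** We prove that the following problems are PPAD-complete:

- Computing an exact equilibrium of a polymatrix game with at most three actions per player, on a tree of maximum degree three (Theorem 4.4).
- Computing an exact equilibrium of a polymatrix game with at most four actions per player, on a path (Theorem 4.5).
- Computing an exponentially accurate equilibrium of an almost binary game on a tree of maximum degree five (Theorem 5.3).
- Computing an exponentially accurate equilibrium of a two-action unicyclic game of maximum degree three (Theorem 5.4).

| Class | Known PPAD-hard with | Shown PPAD-hard here with |
|---|---|---|
| Polymatrix, trees | 20 actions | 3 actions |
| Polymatrix, paths | 400 actions | 4 actions |
| Graphical, trees | 20 actions | one player having 3 actions |
| Graphical, two actions | constant pathwidth | one cycle |

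This answers the question for every number of actions except one in each setting. We do not decide PPAD-hardness for two actions on trees, or for three actions on paths.

Our lower bounds can be phrased in the constraint view of Gottlob et al. We design small acyclic networks whose boundary relations are complicated, and realize them as Nash constraints.

Section 2 fixes notation, and Section 3 prepares the problem from which we reduce. Section 4 treats polymatrix games, Section 5 treats almost binary and unicyclic games, and Section 6 concludes.

## 2. Games and Nash Constraints

Payoffs are rational and are given by one table per player.

**Definition 2.1** A mixed profile is an *$\varepsilon$-equilibrium* if every action played with positive probability earns within $\varepsilon$ of a best response. EXACT NASH asks for a $0$-equilibrium of a polymatrix game. ACCURATE NASH asks for an $\varepsilon$-equilibrium of a graphical game, where $\varepsilon>0$ is given in binary.

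EXACT NASH is in PPAD (Etessami & Yannakakis, 2010). So is ACCURATE NASH for bounded degree (Daskalakis, Goldberg, & Papadimitriou, 2009). We always take $\varepsilon\le 1/16$. "Exponential" means at most $2^{\mathrm{poly}}$ in the input size.

We identify the $d+1$ actions of a player with the vertices of a rational $d$-simplex, her *domain*. A mixed strategy is then a point of the domain, and we use one symbol for a player and her point. The payoff of $u$ will be $\langle u,g_u\rangle$, where the *drive* $g_u$ depends only on her neighbors and is affine in each of them. This formula defines the payoff table, and it also gives expected payoffs. If all drives are jointly affine, the game is polymatrix.

For $\varepsilon=0$, the Nash constraint of $u$ says that $\langle u'-u,g_u\rangle\le0$ for all $u'$ in her domain. Two-action players have intervals as domains, always of length at least $1$. Hence, in an $\varepsilon$-equilibrium,

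$$g_u>\varepsilon \text{ forces } u \text{ to the top of her interval, and } g_u<-\varepsilon \text{ forces her to the bottom.}\tag{1}$$

Gottlob et al. discard unwanted profiles by means of two players with opposite interests. With mixed strategies such a pair enforces equations, as in Daskalakis et al. (2009) and Elkind, Goldberg, and Goldberg (2007).

**Lemma 2.2** *Let $u,v$ be two-action players with drives $g_u=v-A$ and $g_v=B-u$. Suppose that, in an $\varepsilon$-equilibrium, $A$ lies at least $1/2$ inside the interval of $v$, and $B$ lies at least $1/2$ inside that of $u$. Then $|v-A|\le\varepsilon$ and $|u-B|\le\varepsilon$.*

**Proof.** If $v-A>\varepsilon$, then $u$ is at the top. So $g_v<-\varepsilon$ and $v$ is at the bottom, a contradiction. The other three cases are symmetric. □

## 3. A Hard Labeling Problem

An instance of END-OF-LINE consists of circuits $\mathit{Succ}$ and $\mathit{Pred}$ on $n$-bit strings. There is an edge $v\to w$ if $v\ne w$, $\mathit{Succ}(v)=w$ and $\mathit{Pred}(w)=v$. Vertex $0$ has an outgoing edge and no incoming edge. A *solution* is a vertex $v\neq0$ whose degrees $\mathit{in}(v)$ and $\mathit{out}(v)$ differ. Finding one is PPAD-complete (Papadimitriou, 1994).

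We label the cells $(c,j)\in\mathbb Z^2$, in column $c$ and row $j$, by pairs of signs $\lambda=(\lambda_1,\lambda_2)\in\{\pm1\}^2$. A *block* is a $2\times2$ square of cells. It is a *conflict* if neither $\lambda_1$ nor $\lambda_2$ is constant on it.

Finding a conflict is a variant of the planar problem of Chen and Deng (2009), with labels like those of Daskalakis, Skoulakis, and Zampetakis (2021). We need the labels to be computed by formulas, so we give a direct proof. Storing computations inside vertex names follows Rubinstein (2016).

**Lemma 3.1** *Each END-OF-LINE instance defines an exponential power of two $N$ and a labeling $\lambda$ such that:*

- **(L1)** *$\lambda(c,j)=(+,+)$ for $c\le0$, and $\lambda(c,j)=(-,+)$ for $c\ge N$;*
- **(L2)** *$\lambda_2(c,j)=+1$ for $j\le0$;*
- **(L3)** *on each block within the rows $j\ge N$, either $\lambda_1$ is constant or $\lambda_2\equiv-1$;*
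- **(L4)** *any conflict yields a solution in polynomial time;*
- **(L5)** *Boolean formulas computing $\lambda$ on arguments of any polynomial length can be built in polynomial time.*

**Proof.** Fix a circuit of fan-in two that computes $\mathit{Succ}(v)$, $\mathit{Pred}(v)$, $\mathit{in}(v)$ and $\mathit{out}(v)$. Let $\tau(v)$ be the $m$-bit string listing $v$ and then all gate values in topological order. Let $e(v)$ be $\tau(v)$ followed by $\tau(\mathit{Succ}(v))$. We read strings as binary integers, and put

$$X=16\cdot2^m,\qquad N=4^mX,\qquad \pi(v)=16\,\tau(v),\qquad r(s)=\min(16,\max(0,s)).$$

Each edge $v\to w$ owns a token. Its position $h_v(j)$ in row $j$ is $\pi(v)$ for $j\le Xe(v)$. It then moves one unit per row until it reaches $\pi(w)$, where it stays. A journey takes fewer than $X$ rows. So at most one token travels at a time, and all have arrived by row $N-1$. Define

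$$\Theta(c,j)=\begin{cases}\sum_{v\to w}\big(r(c-\pi(v))-r(c-h_v(j))\big)& j<N,\ c\le X,\\ -1& j<N,\ c>X,\\ \min(15,\,r(c-\pi(0)))& j\ge N.\end{cases}$$

The label is $(+,+)$, $(+,-)$, $(-,-)$ or $(-,+)$ according as $\Theta \bmod 16$ lies in $0$–$3$, $4$–$7$, $8$–$11$ or $12$–$15$. Properties (L1)–(L3) are immediate.

For (L4), note that five consecutive integers meet at most two of these four classes, and that cyclically adjacent labels share a coordinate. Thus a block whose values differ by at most $4$ is not a conflict.

In the rows $j<N$, a vertical step changes $\Theta$ by at most $1$. A horizontal step changes it by at most $3$, because sixteen consecutive columns contain at most one point $\pi(v)$, two resting tokens and one travelling token. (At the right border, $\Theta(X,j)=0$.) The rows $j\ge N$ contain no conflict either. So a conflict must lie in rows $N-1$ and $N$. For $c\le X$,

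$$\Theta(c,N-1)=\sum_v(\mathit{out}(v)-\mathit{in}(v))\,r(c-\pi(v)).$$

This is congruent to $r(c-\pi(0))$ modulo $16$, unless $\lfloor c/16\rfloor=\tau(v)$ for a solution $v$. If neither column of the block is of that kind, its four residues have representatives differing by at most $2$. Hence a conflict reveals a solution.

For (L5), each bit of $e(v)$ after the first $n$ is a fixed function of at most two earlier bits. Call a position of a string $t$ *faulty* if it violates its rule. Then $t$ has the form $e(v)$ exactly when no position is faulty, and likewise for $\tau(v)$. If $t$ begins with $v$, its first faulty position is the first one where it differs from $e(v)$. So $t$ can be compared with $e(v)$ in logarithmic depth, given only $t$ and $v$.

Now let $0\le c<X$, $0\le j<N$ and $t=\lfloor j/X\rfloor$. Tokens with $e(v)>t$ contribute nothing to $\Theta$. A token with $e(v)=t$ has both endpoints written in $t$, so its term takes constantly many additions and comparisons. The remaining tokens contribute $0$ modulo $16$, unless $\lfloor c/16\rfloor=\tau(v)$ for some $v$. In that case they contribute

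$$(c\bmod16)\cdot\big(\mathit{out}(v)\,[e(v)<t]-\mathit{in}(v)\,[e(\mathit{Pred}(v))<t]\big).$$

All this takes logarithmic depth, and so unfolds into polynomial-size formulas. □

Put $K=16N$. Each of our games has a *hub*, which plays a point $(x,y)$ and has a drive $(F_1,F_2)$. It takes one of two forms.

**Single Hub:** One player, whose triangle has vertices $(-\frac K4,N+\frac12)$, $(\frac{5K}4,N+\frac12)$ and $(\frac K2,N+\frac12-K)$.

**Split Hub:** Two players $x\in[-\frac K4,\frac{5K}4]$ and $y\in[-1,N+\frac12]$, with drives $F_1$ and $F_2$.

**Lemma 3.2** *Consider an $\varepsilon$-equilibrium and a number $p\in[x-K,x]$, where $p=x-K/2$ if $y=N+\frac12$. Let $\mathcal B$ be the block with lower left cell $(\lfloor p\rfloor,\lfloor y-\frac12\rfloor)$. Suppose that, for each sign $s$:*

- **(H1)** *if $\lambda_1\equiv s$ on $\mathcal B$ and $|p|\le 3K/4$, then $sF_1\ge1/8$;*
- **(H2)** *if $\lambda_2\equiv s$ on $\mathcal B$, then $sF_2\ge1/8$.*

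*Then $\mathcal B$ is a conflict.*

**Proof.** The bounds on $F$ used below follow from (1) for a split hub. For a single hub they follow by comparing the two upper vertices with each other, and their midpoint with the lower vertex.

Suppose $y=N+\frac12$. Then $|p|\le3K/4$, and $\mathcal B$ lies in rows $N$ and $N+1$. If $x=-K/4$, then $F_1\le\varepsilon$, contradicting (L1) and (H1). The case $x=5K/4$ is symmetric. Between these ends, $|F_1|\le\varepsilon$ and $F_2\ge-\varepsilon$. So $\lambda_1$ is not constant on $\mathcal B$, and (L3) and (H2) give $F_2\le-1/8$, again a contradiction.

Hence $y<N+\frac12$, which implies $F_2\le\varepsilon$. By (H2), some cell of $\mathcal B$ has $\lambda_2=-1$. By (L1) and (L2), $0\le p<N$ and $y\ge\frac12$. Then $0\le x<K+N$, so $(x,y)$ is interior to the hub's domain and $|F_1|,|F_2|\le\varepsilon$. By (H1) and (H2), neither label is constant on $\mathcal B$. □

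## 4. Hard Polymatrix Games

We first show that two registers suffice to evaluate a circuit. Treating two coordinates as stacks is a classical device (Moore, 1990).

A *counter program* acts on integers $(a_1,a_2)$. It is a sequence of instructions $a_i\leftarrow a_i+c$ and $a_i\leftarrow a_i+c\,[a_{3-i}\ge k]$, with integer constants written in binary.

**Lemma 4.1** *Given $i\in\{1,2\}$ and a circuit for a predicate on integer pairs with $|a_1|,|a_2|<2^m$, one can build in polynomial time a counter program and an integer $k$ such that the program ends with $a_i\ge k$ exactly when the predicate holds for its input.*

**Proof.** First add $2^m$ to both registers. Regard each register as a stack of bits at known binary positions, with the highest on top and zeros at all other positions.

Seven threshold tests determine the top three bits of a register. So any integer function of these bits can be added to the other register by eight instructions. We can therefore push onto one stack, at fresh positions, bits that depend on the top bits of the other. We can likewise delete top bits that have copies among the top three bits of the other stack.

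Pushing copies and deleting the originals moves one bit across, or two bits in either order, or two bits together with the value of a gate on them. View the two stacks, placed top to top, as a tape. We can thus move the head, swap adjacent bits, and insert gate values. Polynomially many such operations evaluate the circuit and bring its output to the top of register $i$. □

We run these programs on reals. A test $[a\ge k]$ is replaced by any value in $[0,1]$ that equals $1$ for $a\ge k-\frac9{20}$ and $0$ for $a\le k-\frac{11}{20}$. Call a point *good* if both coordinates are within $\frac9{20}$ of integers. On a good point, every test has the same outcome as on the nearest lattice point, since only integers are ever added.

Other points are handled by averaging, as in Daskalakis et al. (2009). The five *samples* are

$$\big(x-\tfrac K2+\tfrac r5,\ y-\tfrac12+\tfrac r5\big),\qquad r=-2,\dots,2.$$

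**Lemma 4.2** *Let $s_{r,i}\in[-1,1]$ equal $\lambda_i$ at the lattice point nearest to sample $r$ whenever that sample is good. If $|F_i-\frac15\sum_rs_{r,i}|\le\frac1{20}$ for $i=1,2$, then (H1) and (H2) hold with $p=x-K/2$.*

**Proof.** The nearest lattice points all lie in $\mathcal B$. Modulo $1$, the bad values of a coordinate form an interval of length $\frac1{10}$, so each coordinate spoils at most one sample. If $\lambda_i\equiv s$ on $\mathcal B$, then $sF_i\ge\frac{3-2}5-\frac1{20}>\frac18$. □

A *link* is a pair of adjacent players $P,Q$. It receives vectors $a,b\in\mathbb R^2$, which are affine functions of the other neighbors of $P$ and of $Q$, respectively. The domain of $P$ is a triangle. Below, $\mathbf e_1,\mathbf e_2$ are the unit vectors.

**Plain Link:** The domain of $Q$ is a triangle, $g_P=Q-a$, and $g_Q=b-P$.

**Bent Link** with direction $i$, bend $k$ and weight $\mu>0$: The player $Q=(q,z)\in\mathbb R^2\times\mathbb R$ ranges over the tetrahedron $|q_i-k|\le z\le R-|q_{3-i}|$. The drives are $g_P=q-a$ and $g_Q=(b-P,-\mu)$.

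Let $\mathrm{Sign}(t)$ be $\{1\}$, $\{-1\}$ or $[-1,1]$ for positive, negative or zero $t$.

**Lemma 4.3** *The following hold in every exact equilibrium.*

1. *In a plain link, if $a$ and $b$ are interior to the domains of $Q$ and $P$, respectively, then $Q=a$ and $P=b$.*
2. *In a bent link, if $|a_i-k|+|a_{3-i}|<R$ and both points $b\pm\mu \mathbf e_i$ are interior to the domain of $P$, then $q=a$, $z=|a_i-k|$, and $P=b-\mu s\mathbf e_i$ for some $s\in\mathrm{Sign}(a_i-k)$.*

**Proof.** (1) The deviations to $b$ and to $a$ give $\langle b-P,Q-a\rangle\le0$ and $\langle a-Q,b-P\rangle\le0$. The left sides are opposite, so both vanish. Each player thus has an optimal point in the interior of her domain, and her drive must be zero.

(2) Choose $s_0\in\mathrm{Sign}(a_i-k)$ and let $P^*=b-\mu s_0\mathbf e_i$. The deviations to $P^*$ and to $(a,|a_i-k|)$ give

$$\langle P-P^*,q-a\rangle\ge0,\qquad \langle q-a,b-P\rangle-\mu(z-|a_i-k|)\ge0 .$$

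The left sides add up to $\mu(s_0(q_i-k)-z)\le0$, so both vanish. The interior point $P^*$ is therefore optimal, which forces $q=a$ and then $z=|a_i-k|$. Finally, $Q$ may deviate to $(q',|q'_i-k|)$ for every $q'$ near $a$. So $a$ locally maximizes $\langle q',b-P\rangle-\mu|q'_i-k|$, which gives the formula for $P$. □

We arrange links in a tree rooted at a single hub. Each $P$ is adjacent to the $Q$ of its parent link, or to the hub. We choose the domains of the players $Q$ from the root downwards, and those of the players $P$ from the leaves upwards. Each domain is made large enough for Lemma 4.3 to apply to all possible values of $a$ or $b$. The vertices then have polynomial bit length. Thus data travel down along the players $Q$, and results travel up along the players $P$. The hub's drive is the topmost $P$.

**Theorem 4.4** *EXACT NASH is PPAD-complete for polymatrix games on trees. Hardness holds even with at most three actions per player and maximum degree three.*

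**Proof.** *Membership* was recalled in Section 2.

*Hardness.* All links are plain. Write $Q^-$ for the parent's $Q$ (or the hub) and $P^+$ for a child's $P$. A binary tree of links, with $a=Q^-$ and $b$ the sum of the children's $P$, distributes $(x,y)$ to ten branches, one for each pair $(r,i)$. Branch $(r,i)$ runs the program of Lemma 4.1 for the predicate $\lambda_i=+1$. It is the following chain of links.

**(i)** In the first link, $a$ is sample $r$, and $b=\frac15P^+_1\mathbf e_i$.

**(ii)** An instruction $a_j\leftarrow a_j+c$ gets a link with $a=Q^-+c\,\mathbf e_j$ and $b=P^+$.

**(iii)** An instruction $a_j\leftarrow a_j+c\,[a_{3-j}\ge k]$ gets a link with two additional leaves. Leaf $\ell\in[-1,1]$ is attached to $Q$ and has drive $Q_{3-j}-k+\frac12$. Leaf $\ell'\in[0,1]$ is attached to $P$ and has drive $P_2$. We set $a=Q^-+c\,\ell'\mathbf e_j$ and $b=(P_1^+,\ell)$.

**(iv)** The last link has $a=Q^-$ and $b=(\ell,0)$. Here $\ell\in[-1,1]$ is a leaf with drive $Q_i-k+\frac12$, for the final threshold $k$.

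In (iii), Lemma 4.3 gives $Q_{3-j}=Q^-_{3-j}$ and $P_2=\ell$. Hence $\ell'$ is the outcome of the test, unless $Q_{3-j}=k-\frac12$. So the branch executes the program correctly on a good sample.

The value $s_{r,i}\in[-1,1]$ of the last leaf returns unchanged in the coordinates $P_1$. Therefore $F_i=\frac15\sum_rs_{r,i}$. By Lemmas 4.2 and 3.2, the hub's strategy identifies a conflict. □

A path has no branches, so the ten computations must share one copy of $(x,y)$. We undo each computation after reading its result, in the manner of Bennett (1973).

**Theorem 4.5** *EXACT NASH is PPAD-complete for polymatrix games on paths. Hardness holds even with at most four actions per player.*

**Proof.** *Membership* is as before.

*Hardness.* Replace each test $[a\ge k]$ by the continuous function

$$\tfrac12+5\left|a-k+\tfrac{11}{20}\right|-5\left|a-k+\tfrac9{20}\right| .$$

Each instruction now adds to one coordinate a function of the other. It is therefore a bijection of the whole plane, and replacing $c$ by $-c$ inverts it.

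Attach a chain of bent links to the hub, with $b=P^+$ in each link and $b=0$ in the last. The input $a$ of a link may be any affine function of the preceding $(q,z)$. So two consecutive links, with bends $k-\frac{11}{20}$ and $k-\frac9{20}$, execute one instruction with a test. Translations need no link of their own. For each pair $(r,i)$ in turn, the chain performs three phases.

**(i)** It translates $(x,y)$ to sample $r$ and runs the program for the predicate $\lambda_i=-1$, with output in register $i$ and final threshold $k$.

**(ii)** It passes the data through a link with direction $i$, bend $k-\frac12$ and weight $\frac15$.

**(iii)** It runs the inverse of (i). This restores $(x,y)$ exactly, whether or not the sample is good.

All links outside the phases (ii) have weight $1/(20L)$, where $L$ is the total number of links.

By Lemma 4.3, $F$ is the sum of the terms $-\mu s\mathbf e_i$ over all links. A link in phase (ii) contributes $\frac15s_{r,i}\mathbf e_i$, with $s_{r,i}$ as required in Lemma 4.2. The others contribute at most $\frac1{20}$ in total. Lemmas 4.2 and 3.2 finish the proof. □

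## 5. Further Hard Classes of Games

We now allow products in the drives. This lets two-action players do all the computing.

### 5.1 Functions Defined by Two-Action Trees

A *probe* is a rooted tree of two-action players. The drive of its root $w$ depends affinely on an *input* $t$, which is an affine function of one outside neighbor. All degrees are at most three, counting that neighbor.

Our first probe defines a square wave with exponentially many periods. The repeated doubling is in the spirit of the exponential examples of Elkind et al. (2006). Let $0<\varepsilon\le\delta/8$, and put

$$T_k=2^{k+1}-1,\qquad\theta_k=1+k\delta,\qquad\rho_k=2^{k+2}\varepsilon .$$

**Lemma 5.1** *If $k\delta<1$, there is a probe $W_k$ with $4k+1$ players, independent of $\varepsilon$, such that every $\varepsilon$-equilibrium with $t\in[0,T_k]$ satisfies:*

- **(W1)** *$w\le\theta_k$, and if $t\ge\rho_k$ then $w\ge-\theta_k$;*
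- **(W2)** *if $t\in[i+\rho_k,\,i+1-\rho_k]$ for an integer $i$, then $(-1)^{i+1}w\ge 2-\theta_k$.*

**Proof.** $W_0$ is one player $w\in[-1,1]$ with drive $-1$.

To build $W_{k+1}$, write $T=T_k$ and $\theta=\theta_k+\delta/2$. Take players $w\in[-2,2]$, $t'\in[0,T]$, $u\in[0,2T+2]$ and $v\in[-1,1]$, and a copy of $W_k$ with input $t'$ and root $w'$. With $\varphi=t'+u(2T+1-2t')$, the drives are

$$g_w=t-\varphi,\qquad g_{t'}=w-w',\qquad g_u=w+\theta v,\qquad g_v=u-1 .$$

By (1) and induction,

$$t'\ge\rho_k\ \Rightarrow\ w\ge-\theta_k-\varepsilon,\qquad\quad t'<T\ \Rightarrow\ w\le\theta_k+\varepsilon.\tag{2}$$

If $u>0$, then $w\ge-\theta-\varepsilon>-2$, and so $t\ge\varphi-\varepsilon$. This excludes $u=2T+2$, for which $\varphi\ge2T+2\ge t+1$. Since $u$ is not at the top, $w\le\theta+\varepsilon<2$, and so $t\le\varphi+\varepsilon$.

Now let $t\ge\rho_{k+1}$. If $u=0$, then $t'=\varphi\ge\rho_k$ and (2) applies. In all cases, therefore, $w\ge-\theta-\varepsilon$. This proves (W1), and shows that $|t-\varphi|\le\varepsilon$.

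For (W2), let $t\in[i+\rho_{k+1},i+1-\rho_{k+1}]$. There are four cases.

- *$u=0$.* Then $t'\in[i+\rho_k,i+1-\rho_k]$. So $t'$ is interior, $|w-w'|\le\varepsilon$, and induction applies.
- *$0<u<1-\varepsilon$.* Then $v=-1$ and $|w-\theta|\le\varepsilon$. By (2), $t'=T$, so $\varphi=T+u$. Hence $i=T$, which is odd, and $w\ge1$ as required.
- *$|u-1|\le\varepsilon$.* Then $|t-(2T+1-t')|\le(2T+2)\varepsilon=\rho_k$. So $t'\in[i'+\rho_k,i'+1-\rho_k]$ for $i'=2T-i$, which has the parity of $i$. We conclude as in the first case.
- *$u>1+\varepsilon$.* Then $v=1$ and $|w+\theta|\le\varepsilon$. By (2), $t'<\rho_k$. Thus $t>2T+1-\rho_k-\varepsilon$, contrary to the choice of $t$. □

Call $f:\mathbb R\to\mathbb R$ *tame* if it meets two conditions. First, its values and its Lipschitz constant are at most exponential. Second, for any polynomial precision, we can build in polynomial time Boolean formulas that compute the digits of an approximation of $f(t)$ from the digits of $t$.

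Arithmetic, including division, has logarithmic-depth circuits constructible in polynomial time (Beame, Cook, & Hoover, 1986). Together with (L5), this makes all the functions used below tame.

**Lemma 5.2** *Given a tame $f$ and numbers $M,\alpha>0$ in binary, one can build in polynomial time a probe and a number $\varepsilon_0>0$ with the following property. In every $\varepsilon$-equilibrium with $0<\varepsilon\le\varepsilon_0$ and $|t|\le M$, a fixed affine function of the root, the output, is within $\alpha$ of $f(t)$.*

**Proof.** After affine changes of variables, we may assume that $0\le f\le1$, that $\alpha\le1$, that $t\in[D,3D]$ for a large $D$, and that $f$ varies by at most $\alpha/4$ on unit intervals. Let $\tilde f\in[0,1)$ be a binary approximation of $f$ within $\alpha/4$. Let $\sigma$ be the last digit of $\lfloor2t+\frac12\rfloor$, and consider

$$E=\sigma\,\tilde f(\lfloor t\rfloor)+(1-\sigma)\,\tilde f(\lfloor t+\tfrac12\rfloor).$$

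The number $E/2$ is computed by a polynomial-size formula. Its leaves are digits of $\lfloor t^*\rfloor$ for $t^*\in\{t,\,t+\frac12,\,2t+\frac12\}$. Its gates are multi-affine maps $[0,1]^2\to[0,1]$, namely extensions of Boolean gates and averages. Let $d$ be its depth. We may assume $d<D$.

A gate $G$ at depth $i\ge1$ becomes a pair of players $w\in[-1,2]$ and $t'\in[D-i,3D+i]$. Their drives are $g_w=t'-t^-$ and $g_{t'}=G(w_1,w_2)-w$. Here $t^-$ is the parent's copy of $t$, or $t$ itself at the root, and $w_1,w_2$ are the values of the children.

A leaf asking for digit $l$ of $\lfloor t^*\rfloor$ becomes a copy of $W_k$, where $2^k\ge16D$. Its input is $t^*/2^l$, formed from the parent's copy of $t$, and its value is $(w+1)/2$. Choose $\delta$ with $5^dk\delta\le\alpha/4$. Then choose $\varepsilon_0\le\delta/8$ so that $\rho_k\le2^{-k}/16$ and $2d\varepsilon\le1/16$.

By (W1), each leaf value is within $k\delta$ of some *ideal* value in $[0,1]$. Given any such choice, evaluating the formula assigns ideal values in $[0,1]$ to the gates. On $[-\frac12,\frac32]^2$, each gate is $2$-Lipschitz in each argument. Induction from the leaves now shows that Lemma 2.2 applies at every gate, and that a node of height $h$ is within $5^hk\delta$ of its ideal value. In particular, all copies of $t$ are within $d\varepsilon$ of $t$.

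Call $t^*$ *safe* if it is at least $\frac18$ away from the integers. By (W2), the ideal values of its leaves can then be taken to be the true digits. There are three cases.

- If $t$ is unsafe, then $t+\frac12$ and $2t+\frac12$ are safe, and $\sigma=0$.
- If $t+\frac12$ is unsafe, then $t$ and $2t+\frac12$ are safe, and $\sigma=1$.
- Otherwise both values of $\tilde f$ are correct, and the ideal $E$ is a convex combination of them.

So the ideal $E$ is always within $\alpha/2$ of $f(t)$. Twice the root is within $\alpha/2$ of the ideal $E$. □

### 5.2 One More Action

A probe reads one number, whereas a label depends on two. We shear the rows of the grid alternately to the right and to the left. A single linear form then identifies the cells of the even rows, and another those of the odd rows.

**Theorem 5.3** *ACCURATE NASH is PPAD-complete for almost binary games on trees of maximum degree five.*

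**Proof.** *Membership* was recalled in Section 2.

*Hardness.* For $i=1,2$ and integers $-K\le c<K$, define

$$f^0_i(c-Kj)=\lambda_i(c,j)\quad(j\text{ even}),\qquad f^1_i(c+K(j+1))=\lambda_i(c,j)\quad(j\text{ odd}).$$

This defines each function on all integers. Extend it by linear interpolation, so that it is $2$-Lipschitz. Let $\gamma=1/(256K)$. Let $\sigma(y)$ be $1$ when $\lfloor y\rfloor$ is even and $0$ when it is odd, except that it interpolates linearly within distance $\gamma$ of the integers.

The game consists of a single hub and five probes of accuracy $1/100$. The hub's drive is

$$F_i=\sigma(y)\,f^0_i(x-Ky)+(1-\sigma(y))\,f^1_i(x+Ky),\tag{3}$$

with each function value replaced by the output of its probe. This replacement changes $F_i$ by less than $1/10$.

Let $p=x-K\zeta(y)$, where $\zeta(y)$ is the distance from $y$ to the nearest even integer. This $p$ is admissible in Lemma 3.2, and $|p|\le5K/4$.

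Suppose the first term of (3) has positive weight. Then $y$ is within $\gamma$ of $[j,j+1]$ for an even $j$. This $j$ is a row of $\mathcal B$, and $x-Ky$ is within $2K\gamma=1/128$ of $p-Kj$. So $f^0_i(x-Ky)$ is within $1/64$ of a convex combination of the values $f^0_i(c-Kj)$, for the two columns $c$ of $\mathcal B$.

If $-K\le c<K$, this value is $\lambda_i(c,j)$. That is always the case when $|p|\le3K/4$. Otherwise $K\le|c|\le5K/4+1$, and the value is a label from a column of absolute value at least $3K/4-1\ge N$. By (L1), it is then still correct for $i=2$.

The same argument applies to the second term, with $j$ odd and $x+Ky$ close to $p+K(j+1)$. Under the premise of (H1) or (H2) we therefore get $sF_i\ge1-\frac1{64}-\frac1{10}$. By Lemma 3.2, $\mathcal B$ is a conflict. □

### 5.3 One More Edge

**Theorem 5.4** *ACCURATE NASH is PPAD-complete for two-action unicyclic games of maximum degree three. Hardness holds even if the cycle has constant length.*

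**Proof.** *Membership* is as before.

*Hardness.* We construct a map of the plane that moves each point slightly, in a direction given by the labels. We then lay this map around a cycle.

*Pushes.* Let $h_i(x,y)$ be the bilinear interpolation of $\lambda_i$, evaluated at $(x-\frac K2,y-\frac12)$. It is $2$-Lipschitz in each variable. Put $R=2K$, $\omega=2^{-10}$ and $M=R/\omega$. A small $\eta>0$ will be fixed later.

For an offset $o\in\{0,\dots,7\}$, the *centers* are the points of $o\omega/2+4\omega\mathbb Z$ in $[-R,R]$. Let $\kappa(y)=\max(0,\omega-\mathrm{dist}(y,\text{centers}))$. For each center $j$, define

$$S(y)=Mj\quad\text{for }|y-j|\le\tfrac32\omega,$$
$$A(x+Mj)=1-\eta\,h_2(x,j),\qquad B(x+Mj)=\eta\,j\,h_2(x,j)\quad\text{for }|x|\le R .$$

The intervals belonging to different centers are disjoint. Extend $S,A,B$ linearly across the gaps, and by constants beyond the extreme intervals. A *horizontal push* is the sequence

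$$x\leftarrow x+S(y);\quad y\leftarrow A(x)y+B(x);\quad x\leftarrow x+\kappa(y);\quad y\leftarrow\frac{y-B(x)}{A(x)};\quad x\leftarrow x-S(y)-\kappa(y).$$

For sufficiently small $\eta$, it has the following properties.

$P_1$: *On any exponentially bounded set, a push moves each point by at most $\eta$ times an exponential that does not depend on $\eta$.* Indeed, $|A-1|\le\eta$ and $|B|\le\eta R$, while $S$ and $\kappa$ are Lipschitz.

$P_2$: *If $|x|,|y|\le R-1$ and $y$ is at least $\frac54\omega$ from every center, the push fixes $(x,y)$.* The second step moves $y$ by less than $\omega/4$, so the third step adds nothing. The last two steps then undo the first two.

$P_3$: *Let $|x|,|y|\le R-1$ and $y=j+d$, for a center $j$ and $|d|<\frac54\omega$. Then $y$ changes by at most $3\eta\omega^2$. The change in $x$ is $\eta\,\beta\,h_2(x',j)$, where $|x'-x|\le\omega$ and $\beta\ge0$. If $0.21\,\omega\le|d|\le0.79\,\omega$, then $\beta\ge\omega/5$.*

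To see this, note that the second and fourth steps turn $d$ into

$$d_1=(1-\eta h_2(x,j))\,d\qquad\text{and}\qquad d_2=\frac{d_1}{1-\eta h_2(x',j)},\qquad\text{where } x'=x+\kappa(j+d_1).$$

The two values of $h_2$ differ by at most $2\omega$, so $|d_2-d|\le3\eta\omega^2$. The terms $S$ cancel, so $x$ changes by $\min(\omega,|d_2|)-\min(\omega,|d_1|)$. This is a fraction between $0$ and $1$ of $|d_2|-|d_1|=\eta\,|d_2|\,h_2(x',j)$. The fraction is $1$ when $|d_1|,|d_2|\le\omega$, which proves $P_3$.

*Vertical pushes* are defined by exchanging the roles of the coordinates and using $h_1$. Let $\Phi$ be the composition of the eight horizontal and the eight vertical pushes.

*The game.* Split $\Phi$ into steps that either add to one coordinate a tame function of the other, or multiply it by a tame function of the other with values in $[\frac12,2]$. The inverse of such a step has the same form. Inserting identity steps, we obtain a sequence

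$$(x_i,y_i)\mapsto(x_{i+1},y_i)\mapsto(x_{i+1},y_{i+1}),\qquad 0\le i<L,$$

with $L$ constant. We solve the steps in $y$ for their inputs. The sequence is then described by equations

$$x_{i+1}=x_i\ast f_i(y_i),\qquad y_i=y_{i+1}\ast f'_i(x_{i+1}),$$

where each $\ast$ is a sum or a product.

The cycle consists of the players $x_0,y_0,x_1,y_1,\dots,x_L,y_L$. For $i<L$, attach a probe for $f_i$ to $y_i$ and a probe for $f'_i$ to $x_{i+1}$. Denote their outputs by $\hat f_i$ and $\hat f'_i$, and set

$$g_{y_i}=x_{i+1}-(x_i\ast\hat f_i),\qquad g_{x_{i+1}}=(y_{i+1}\ast\hat f'_i)-y_i .$$

The remaining players $x_0$ and $y_L$ form a split hub, with

$$F_1=\frac{y_L-y_0}{\eta\omega},\qquad F_2=\frac{x_L-x_0}{\eta\omega}.$$

The graph is unicyclic and has maximum degree three. We fix the parameters in the following order, each with polynomial bit length.

1. Choose the intervals of $x_1,\dots,x_L$ and of $y_{L-1},\dots,y_0$ successively, so that Lemma 2.2 applies to every pair $(y_i,x_{i+1})$ whenever the probes err by at most $1$. The bounds needed do not depend on $\eta$.
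2. By $P_1$, choose $\eta$ so that, from any starting point in these intervals, the displacements of the sixteen pushes add up to at most $\omega/100$.
3. Choose the accuracy of the probes, on the whole intervals of their inputs, and then $\varepsilon$, so that every $\varepsilon$-equilibrium has $(x_L,y_L)$ within $\eta\omega/100$ of $\Phi(x_0,y_0)$. This is possible by Lemmas 2.2 and 5.2, because the steps have exponential Lipschitz constants on the sets involved.

*Correctness.* In the evaluation of $\Phi(x_0,y_0)$, every push starts within $\omega/25$ of the hub's point $(x_0,y_L)$. Take $p=x_0-K/2$, and suppose that $\lambda_2\equiv s$ on $\mathcal B$. Then $h_2(x_0,y_L)=s$, so every value $h_2(x',j)$ arising in $P_3$ satisfies $s\,h_2(x',j)\ge1-8\omega$.

Hence no horizontal push moves $x$ against the sign $s$. For some offset there is a center in $[y_L-\frac34\omega,\,y_L-\frac14\omega]$, and that push has $\beta\ge\omega/5$. The vertical pushes change $x$ by at most $24\eta\omega^2$ in total. Therefore

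$$sF_2\ge\frac{1-8\omega}5-24\omega-\frac1{100}>\frac18 .$$

This is (H2), and (H1) follows symmetrically. By Lemma 3.2, $\mathcal B$ is a conflict. □

## 6. Conclusion

Over finite domains, the relation that a subtree of Nash constraints induces on its boundary is a small table. Over continuous domains, even a two-action subtree can approximate any tame function (Lemma 5.2). One additional action, or one additional edge, is then enough to combine such functions into a planar fixed point problem. The class of Kearns et al. (2001) thus becomes PPAD-complete under either of these smallest extensions.

Our reductions use exponentially fine precision. For trees this is to be expected, given the approximation schemes cited in Section 1.

Two cases of the question of Deligkas et al. (2020) are not settled here: two actions on trees, and three actions on paths. In our constructions, the third action holds a point of the plane, and the fourth lets a path bend that point without losing a coordinate.
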